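# Automorphism groups of arbitrarily large groups, without constructibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming $\mathbf V=\mathbf L$, Asgharzadeh, Golshani, Herden and Shelah characterized the groups $L$ that are automorphism groups of arbitrarily large groups. We solve their problem in ZFC for every $L$ smaller than the first fixed point of the beth function, and for all $L$ if $0^\#$ does not exist. We also give an algebraic criterion, and obtain $2^\lambda$ groups in every sufficiently large cardinality $\lambda$. The threshold $2^{\aleph_0}$ for countable $L$ is shown to be optimal. Finally, if a strongly compact cardinal is consistent, their theorem as stated for unrestricted $L$ is not provable in ZFC.

## 1. Introduction

Problem 1.2 of [1] asks which groups $L$ are isomorphic to $\operatorname{Aut}H$ for arbitrarily large groups $H$. Put $\kappa=|L|+\aleph_0$. The best previous answer is the following.

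> **[1, Corollary 1.4].** Assume $\mathbf V=\mathbf L$. If $L\cong\operatorname{Aut}H$ with $|Z(H)|>2^\kappa$, then $L$ is the automorphism group of a group of cardinality $\lambda$ for every regular $\lambda>2^\kappa$.

Since $|H/Z(H)|\le\kappa$, the hypothesis says that $|H|>2^\kappa$. The proof uses $\lambda$-free abelian groups. Relative to large cardinals, it is consistent that every nonzero $\aleph_{\omega_1\cdot\omega}$-free abelian group maps onto $\mathbb Z$ [13]. Accordingly, the authors of [1] expected a ZFC version of their construction for $\lambda<\aleph_{\omega_1\cdot\omega}$.

In ZFC, every cotorsion-free ring is the endomorphism ring of arbitrarily large abelian groups [3]. The extra difficulty for nonabelian $H$ is that every homomorphism $H/Z(H)\to Z(H)$ gives an automorphism. One must therefore enlarge the centre without creating new homomorphisms into it.

An abelian group is *cotorsion-free* if it contains no copy of $\mathbb Q$, $\mathbb Z/p$ or the $p$-adic integers $\mathbb Z_p$. Such groups are closed under subgroups and products. They receive no nonzero homomorphism from $\widehat{\mathbb Z}$ or from $\mathbb Z^\omega/\mathbb Z^{(\omega)}$ (see [9]).

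**Definition.** A *seed* $(G,M,R)$ consists of a group $G$, a central subgroup $M\ne0$, and a unital subring $R\subseteq\operatorname{End}M$, such that
$$\operatorname{Hom}(G/M,M)=0\qquad\text{and}\qquad \operatorname{Hom}_{\mathbb Z}(R,Z(G))\text{ is cotorsion-free}.$$
Its automorphism group is
$$\operatorname{Aut}(G,M,R)=\{\phi\in\operatorname{Aut}G:\ \phi(M)=M,\ \phi|_M\in R^\times\}.$$

Let $\beth_*=\sup\{\aleph_0,\beth_{\aleph_0},\beth_{\beth_{\aleph_0}},\dots\}$ be the first fixed point of the beth function.

**Theorem A (ZFC).** *Let $L$ be a group and $\kappa=|L|+\aleph_0$. Assume that either*

- *(i) $\kappa<\beth_*$, or*
- *(ii) some regular $\nu>2^\kappa$ has a non-reflecting stationary subset consisting of ordinals of cofinality $\omega$.*

*Then the following are equivalent.*

- *(a) $L\cong\operatorname{Aut}H$ for some group $H$ with $|H|>2^\kappa$.*
- *(b) $L\cong\operatorname{Aut}(G,M,R)$ for a seed with $|G|\le2^\kappa$ and $|R|\le\kappa$.*
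- *(c) There is $\lambda_0$ such that, for every cardinal $\lambda\ge\lambda_0$, there are $2^\lambda$ non-isomorphic groups of cardinality $\lambda$ with automorphism group $L$.*

*In case (i) one can take $\lambda_0<\beth_*$. If $\kappa<\beth_\omega$, one can take $\lambda_0=\beth_{\omega+1}$.*

Case (i) includes all finite groups, countable groups and Lie groups. By Jensen's square and covering theorems, (ii) holds for every $\kappa$ if $0^\#$ does not exist, and in particular if $\mathbf V=\mathbf L$.

**Theorem B (ZFC).** *There is a countable group that is the automorphism group of a group of cardinality $2^{\aleph_0}$, but of no larger group.*

**Theorem C.** *If there is a strongly compact cardinal, then some group $L$ satisfies (b) but not (a). For each $\lambda>2^\kappa$ there is a forcing extension, adding no $\lambda$-sequences of ordinals, in which this $L$ satisfies (c) but is not the automorphism group of any $H$ with $2^\kappa<|H|\le\lambda$.*

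Thus some restriction is necessary in Theorem A. Taking $\lambda=(2^\kappa)^+$ also shows that the assumption $\mathbf V=\mathbf L$ cannot simply be deleted from [1, Corollary 1.4].

Two questions are not settled here. We do not treat the cardinals between $2^\kappa$ and $\lambda_0$. We also do not know whether (a) implies (c) when both (i) and (ii) fail.

The method replaces almost free groups by reduced powers of $\mathbb Z$. The main new tool is Theorem 2.2, on arbitrary homomorphisms from $\mathbb Z^I$ to cotorsion-free groups. For earlier work on homomorphisms from reduced powers, see [5, 6, 12].

## 2. Homomorphisms from $\mathbb Z^I$ to cotorsion-free groups

Fix a cotorsion-free group $X$, an infinite cardinal $\rho\ge|X|$, and a homomorphism $f:\mathbb Z^I\to X$. For $a\subseteq I$ put
$$X_a=\{f(g):\operatorname{supp}g\subseteq a\}.$$
Call $a$ *null* if $X_a=0$, and *positive* otherwise.

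**Lemma 2.1.**

1. *If $g_n$ $(n<\omega)$ have disjoint supports and all $f(g_n)=0$, then $f(\sum g_n)=0$. Hence the null sets form a $\sigma$-ideal $\mathcal J_f$.*
2. *If $a_n$ $(n<\omega)$ are disjoint, then $\bigcap_nX_{a_n}=0$. Hence there is no family of $\rho^+$ positive sets with pairwise null intersections.*

*Proof.* (1) The homomorphism $s\mapsto f(\sum s_ng_n)$ on $\mathbb Z^\omega$ kills $\mathbb Z^{(\omega)}$, so it is zero.

(2) Suppose $f(g_n)=x$ and $\operatorname{supp}g_n\subseteq a_n$ for all $n$. Put $h(s)=f(\sum n!\,s_ng_n)$ for $s\in\mathbb Z^\omega$. Then
$$h(s)\equiv\sum_{n<m}n!\,s_nx\pmod{m!X}.$$
Since $\bigcap_m m!X=0$, the map $h$ factors through the surjection $s\mapsto\sum n!\,s_n$ onto $\widehat{\mathbb Z}$. Thus $h=0$, and so $x=0$.

Among $\rho^+$ positive sets $a$, infinitely many of the groups $X_a$ share a nonzero element. If the intersections are null, we can make countably many of these sets disjoint by removing null sets. This contradicts what we just proved. ∎

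**Theorem 2.2.** $|\mathcal P(I)/\mathcal J_f|\le2^{2^\rho}$, *whatever the cardinality of $I$.*

*Proof.* Take an elementary submodel $\mathcal M$ of a sufficiently large $H(\chi)$ that has cardinality $2^\rho$, is closed under $\rho$-sequences, and contains $f,I,X$ and all elements of $X$. Then every subset of $X$ belongs to $\mathcal M$.

Suppose that $b,b'\subseteq I$ satisfy
$$f(h1_b)=f(h1_{b'})\quad\text{for all }h\in\mathbb Z^I\cap\mathcal M.\tag{1}$$
It suffices to prove that $d=b\mathbin\triangle b'$ is null, since there are at most $2^{2^\rho}$ functions from $\mathbb Z^I\cap\mathcal M$ to $X$. Suppose that $d$ is positive, and let
$$\mathcal U=\{r\in\mathcal P(I)\cap\mathcal M:\ d\setminus r\text{ is null}\}.$$
Say that $a$ *halves* $g$ if there is a partition $a=c\sqcup c'$ with $f(g1_c)=f(g1_{c'})$. By Lemma 2.1(1), a countable disjoint union of sets halving $g$ also halves $g$.

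*Step 1. Every $g\in\mathbb Z^I\cap\mathcal M$ is halved by a member of $\mathcal U$.*

We choose disjoint sets $a_n\in\mathcal M$ that halve $g$ and satisfy $X_{a_n}=X_{d\setminus s_n}$, where $s_n=\bigcup_{k<n}a_k$. Apply (1) to $h=g1_{I\setminus s_n}$. This shows that $d\setminus s_n$ halves $g$, so $d\setminus s_n$ has all the properties required of $a_n$ except membership in $\mathcal M$. The parameters $g$, $s_n$ and $X_{d\setminus s_n}$ lie in $\mathcal M$, so elementarity provides $a_n$.

Now $r=\bigcup a_n$ lies in $\mathcal M$ and halves $g$. Also $X_{d\setminus r}\subseteq\bigcap X_{a_n}=0$, so $r\in\mathcal U$.

*Step 2. There is a positive $e\in\mathcal M$ such that $e\setminus r$ is null for every $r\in\mathcal U$.*

Suppose not. For $\xi<\rho^+$ choose recursively $e_\xi\in\mathcal M$ and $r_\xi\in\mathcal U$ as follows. The sequence $(r_\eta)_{\eta<\xi}$ lies in $\mathcal M$, and $d$ is a positive set contained in each $r_\eta$ modulo a null set. By elementarity there is such a set $e_\xi\in\mathcal M$. Choose $r_\xi\in\mathcal U$ with $e_\xi\setminus r_\xi$ positive. The sets $e_\xi\setminus r_\xi$ have pairwise null intersections, contrary to Lemma 2.1(2).

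*Step 3.* By Steps 1 and 2 and elementarity, every $g\in\mathcal M$ supported in $e$ is a sum of two functions in $\mathcal M$ with disjoint supports and equal values under $f$.

Start with such a function $g_0$ with $x=f(g_0)\ne0$, and split repeatedly: $g_n=g_n'+g_{n+1}$. The $g'_n$ have disjoint supports, and $f(2^{n+1}g'_n)=x$ for all $n$. This contradicts Lemma 2.1(2). ∎

For an ideal $\mathcal J$ on $I$, let $\sigma^I/\mathcal J$ be the set of functions $I\to\sigma$ modulo equality almost everywhere. The next lemma adapts the rank argument of Galvin and Hajnal [10].

**Lemma 2.3.** *Let $\mathcal J$ be a proper $\sigma$-ideal on $I$. Let $\sigma,\mu$ be infinite cardinals with $|\sigma^I/\mathcal J|\le\mu$. Then*
$$|(2^\sigma)^I/\mathcal J|\le2^\mu\qquad\text{and}\qquad|(\beth_\sigma)^I/\mathcal J|\le2^{\beth_{\mu^+}}.$$

*Proof.* Note that $|\mathcal P(I)/\mathcal J|\le\mu$. Write $[e\in h]$ for the class of $\{i:e(i)\in h(i)\}$, and define $[e=h]$ similarly. A function $h:I\to\mathcal P(\sigma)$ is determined almost everywhere by the map $e\mapsto[e\in h]$ on $\sigma^I/\mathcal J$. This gives the first bound.

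For the second, put $\gamma=\omega+\sigma$, so that $|V_\gamma|=\beth_\sigma$. The relation "$\psi<\phi$ almost everywhere" on functions $I\to\gamma+1$ is well founded. There are at most $\mu$ classes of such functions, so their ranks $\|\phi\|$ are less than $\mu^+$.

Let $\mathcal H(\phi)$ consist of the functions $h:I\to V_\gamma$ with $\operatorname{rank}h(i)\le\phi(i)$ almost everywhere. Call a family of functions *separated* if any two distinct members differ almost everywhere. We show by induction on $\|\phi\|$ that separated subfamilies of $\mathcal H(\phi)$ have size at most $\beth_{\|\phi\|+1}(\mu)$.

For each class $\psi<\phi$, choose a maximal separated subfamily of $\mathcal H(\psi)$. The union $\mathcal E$ of these families has size at most $\beth_{\|\phi\|}(\mu)$. Suppose $h,h'\in\mathcal H(\phi)$ differ almost everywhere, and choose $k(i)\in h(i)\mathbin\triangle h'(i)$ for almost all $i$. Then $k\in\mathcal H(\psi)$ for some $\psi<\phi$. By maximality, $k$ agrees with some $e\in\mathcal E$ on a positive set, so $[e\in h]\ne[e\in h']$. A separated family therefore has size at most $\mu^{|\mathcal E|}$, which completes the induction.

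Thus every separated family of functions $I\to V_\gamma$ has size at most $\beth_{\mu^+}$. The same holds after restricting $\mathcal J$ to a positive set. For each class of positive sets $a$, choose a maximal family separated on $a$, and let $\mathcal E^*$ be the union of these families. If $h$ and $h'$ differ throughout a positive set $a$, then $h$ agrees with some $e\in\mathcal E^*$ on a positive subset of $a$. Hence $[e=h]\ne[e=h']$. The number of classes is therefore at most $\mu^{|\mathcal E^*|}\le2^{\beth_{\mu^+}}$. ∎

**Proposition 2.4.** *Let $X$ be cotorsion-free and let $\rho\ge|X|$ be infinite. Suppose that $\rho<\beth_*$, or that some regular $\nu>\rho$ has a non-reflecting stationary set of ordinals of cofinality $\omega$. Then there is a proper $\rho^+$-complete filter $\mathcal F$ on a set $I$ with*
$$\operatorname{Hom}(\mathbb Z^I/\mathcal F,X)=0.$$
*If $\rho<\beth_*$ we can take $|I|<\beth_*$, and if $\rho<\beth_\omega$ we can take $|I|<\beth_\omega$.*

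*Proof.* A nonzero homomorphism $\mathbb Z^I/\mathcal F\to X$ gives a proper $\sigma$-ideal $\mathcal J_f$ containing the complements of all members of $\mathcal F$. We choose $\mathcal F$ so that this is impossible.

Suppose $\rho<\beth_*$. Theorem 2.2 gives $|\omega^I/\mathcal J_f|\le2^{2^\rho}$. Finitely many applications of Lemma 2.3 give an infinite $\mu<\beth_*$, independent of $I$ and $f$, with $|\rho^I/\mathcal J_f|\le\mu$. If $\rho<\beth_\omega$, the first bound of that lemma suffices and gives $\mu<\beth_\omega$.

Let $I$ be the set of functions $\mu^+\to\rho$. Let $\mathcal F$ be generated by the sets
$$\{i\in I:\ i\text{ is injective on }E\}\qquad(E\subseteq\mu^+,\ |E|\le\rho).$$
This filter is proper and $\rho^+$-complete. The $\mu^+$ evaluation maps $I\to\rho$ would be distinct modulo $\mathcal J_f$, a contradiction.

In the second case let $S\subseteq\nu$ be the stationary set, and let $\mathcal F$ be the co-bounded filter on $I=\nu$. For $\delta\in S$ fix an increasing $\omega$-sequence $\eta_\delta$ cofinal in $\delta$. A standard consequence of non-reflection (see Eisworth's chapter in [8]) is that for each $\gamma<\nu$ there is $n_\gamma:S\cap\gamma\to\omega$ making the tails $\{\eta_\delta(k):k\ge n_\gamma(\delta)\}$ pairwise disjoint.

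For each $\delta\in S$, one of the sets $b_{\delta,k}=\{\gamma>\delta:n_\gamma(\delta)\le k\}$ would be positive. By Fodor's lemma, both $k$ and $\eta_\delta(k)$ are the same for $\nu$ values of $\delta$. The corresponding sets $b_{\delta,k}$ are disjoint, contrary to Lemma 2.1(2). ∎

## 3. A rigid system built from a reduced power

In this section $X\ne0$ is cotorsion-free and $\rho$ is infinite. We fix a proper $\rho^+$-complete filter $\mathcal F$ such that $W=\mathbb Z^I/\mathcal F$ satisfies $\operatorname{Hom}(W,X)=0$. In particular $\operatorname{Hom}(W,\mathbb Z)=0$.

**Lemma 3.1.**

1. *Let $U$ be torsion-free abelian, and let $Y$ be a group with $|Y|\le\rho$. If $\operatorname{Hom}(Y,U)=0$, then $\operatorname{Hom}(Y,U\otimes W)=0$. In particular, the torsion-free group $X\otimes W$ is reduced.*
2. *Every homomorphism from $W$ to a direct sum of reduced torsion-free groups has image in a finite subsum.*

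*Proof.* (1) The natural map $U\otimes W\to U^I/\mathcal F$ is injective, as one checks on finitely generated subgroups of $U$. By $\rho^+$-completeness, every homomorphism $Y\to U^I/\mathcal F$ lifts to $U^I$. For the last assertion take $Y=\mathbb Q$.

(2) This is the Chase–Eda argument (see [7]). View the homomorphism as $g:\mathbb Z^I\to\bigoplus T_j$. Let $\mathcal K$ be the ideal of sets $a$ such that $g(\mathbb Z^a)$ lies in a finite subsum.

We claim that if $a_0\supseteq a_1\supseteq\cdots$ has empty intersection, then some $a_m\in\mathcal K$. Otherwise choose $v_m\in\mathbb Z^{a_m}$ and indices $j_m$ with $g(v_m)_{j_m}\ne0$ and $g(v_k)_{j_m}=0$ for $k<m$. Choose positive integers $n_0\mid n_1\mid\cdots$ with $n_mg(v_m)_{j_m}\notin n_{m+1}T_{j_m}$. Then $g(\sum n_mv_m)$ has a nonzero coordinate at every $j_m$, which is impossible.

By the claim, $\mathcal K$ is a $\sigma$-ideal, and there is no infinite disjoint family of sets outside $\mathcal K$. If $I\notin\mathcal K$, then $\mathcal P(I)/\mathcal K$ has an atom. This gives a countably complete ultrafilter extending $\mathcal F$, and hence a nonzero map $W\to\mathbb Z$. So $I\in\mathcal K$. ∎

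**Theorem 3.2.** *Let $\theta\ge|W|+|X|$ satisfy $\theta^{\aleph_0}=2^\theta$. There are torsion-free abelian groups $A_0,\dots,A_7$ of cardinality at most $2^\theta$, each with a distinguished element $u\ne0$, such that the following hold for $\bar A_i=A_i/\mathbb Zu$.*

1. *$\bar A_i$ has a nonzero free subgroup whose quotient is a direct sum of copies of $W$.*
2. *Let $U$ be a subgroup of a direct sum of copies of $X$. Then $\operatorname{Hom}(A_i,U\otimes\bar A_j)=0$ for $i\ne j$, and every homomorphism $A_i\to U\otimes\bar A_i$ has the form $a\mapsto x\otimes\bar a$ for a unique $x\in U$.*
3. *$\operatorname{Hom}(A_i,X)=0$.*

*Proof.* We follow the pattern of Shelah's Black Box constructions (see [3]), with $W$ in place of $\mathbb Q$.

**Set-up.** Embed $W$ in a rational vector space with basis $(\epsilon_\xi)_{\xi<\theta}$. Map the free group on symbols $y_{n,\xi}$ onto this space by $y_{n,\xi}\mapsto\epsilon_\xi/n!$, and let $Q$ be the preimage of $W$. We get a free presentation
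$$W=Q/P,\qquad P=\bigoplus_{n<\omega}P_n,\qquad P_n=\langle y_{n,\xi}-(n+1)y_{n+1,\xi}:\xi<\theta\rangle .$$
For each $m$, the group $Q/\bigoplus_{n<m}P_n$ is free, because it embeds in the free group on the $y_{n,\xi}$ with $n\ge m$.

For each finite sequence $t\in\theta^{<\omega}$ of length $n$, take a copy $P_t$ of $P_n$. Put
$$B=\mathbb Zu\oplus\bigoplus_tP_t,\qquad \bar B=B/\mathbb Zu.$$
A *branch* $\eta\in\theta^\omega$ defines $\sigma_\eta:P\to B$ by identifying each $P_n$ with $P_{\eta|n}$. A *twist* is a homomorphism $\tau:P\to B$ with finitely generated image. Call a family $c=(c_\alpha)$ *admissible* if $c_\alpha=\sigma_{\eta_\alpha}+\tau_\alpha$, with distinct branches $\eta_\alpha$ and twists $\tau_\alpha$.

For such a family, form $A(c)$ by adjoining to $B$ one copy $j_\alpha(Q)$ of $Q$ for each $\alpha$, subject to the relations $j_\alpha|_P=c_\alpha$. Then $B\subseteq A(c)$ and $A(c)/B=\bigoplus_\alpha W$. Put $T(c)=X\otimes(A(c)/\mathbb Zu)$. There is an exact sequence
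$$0\to X\otimes\bar B\to T(c)\to\bigoplus_\alpha X\otimes W\to0.\tag{2}$$
For a subfamily $c'$, the group $T(c')$ is the preimage of the corresponding subsum. Call a homomorphism $B\to T(c)$ *scalar* if it is $b\mapsto x\otimes\bar b$ for some $x\in X$.

**Claim 1.** *$\operatorname{Hom}(W,T(c))=0$. Hence a homomorphism $P\to T(c)$ has at most one extension to $Q$.*

By (2) and Lemma 3.1 we may assume that $c$ is finite. Choose $m$ so that the sequences $\eta_\alpha|m$ are distinct and all twists take values in $B_m=\mathbb Zu\oplus\bigoplus_{|t|<m}P_t$. Then $A(c)/B_m$ is a direct sum of some groups $P_t$ and copies of $Q/\bigoplus_{n<m}P_n$. So $A(c)/\mathbb Zu$ is free, and $T(c)$ is a direct sum of copies of $X$. The claim follows.

**Claim 2.** *Let $f:B\to T(c)$ be non-scalar, and let $\eta$ be a branch not used in $c$. There is a twist $\tau$ such that, for $d=\sigma_\eta+\tau$, the map $fd$ has no extension $Q\to T(c,d)$.*

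Here $(c,d)$ denotes $c$ with $d$ adjoined. Suppose the claim fails. Put $A^0=A(c,\sigma_\eta)$ and $T^0=T(c,\sigma_\eta)$. Let $j^0:Q\to A^0$ be the new copy of $Q$, and let $\phi^0:Q\to T^0$ extend $f\sigma_\eta$.

Fix $b\in B$ and $n\ge1$, and let $q\in Q$ lift the constant function $1\in W$. Any ultrafilter extending $\mathcal F$ gives a homomorphism $W\to\mathbb Z/n$ sending $1$ to $1$. Lift it to $\chi:Q\to\mathbb Z$. Then $\chi(P)\subseteq n\mathbb Z$ and $\chi(q)\equiv1\pmod n$. Define
$$\tau(p)=\frac{\chi(p)}n\,b,\qquad d=\sigma_\eta+\tau.$$
Let $j^1:Q\to A(c,d)$ be the new copy of $Q$, and let $\phi^1:Q\to T(c,d)$ extend $fd$.

There is a homomorphism $A(c,d)\to A^0$ that is multiplication by $n$ on $A(c)$ and sends $j^1(y)$ to $nj^0(y)+\chi(y)b$. It induces $\pi:T(c,d)\to T^0$, with image in $nT^0+X\otimes\bar b$. The maps $\pi\phi^1$ and $n\phi^0+\chi(\cdot)f(b)$ agree on $P$, so they are equal by Claim 1. Evaluating at $q$ gives
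$$f(b)\in nT^0+X\otimes\bar b.$$

This holds for every $n$. If $\mathbb Z\bar b$ is a direct summand of $\bar B$, then $T^0/(X\otimes\bar b)$ is reduced and torsion-free by (2), so $f(b)\in X\otimes\bar b$. Apply this to $u$, to the elements of a basis of $\bigoplus P_t$, and to sums of two distinct basis elements. It follows that $f$ is scalar, a contradiction.

**Claim 3.** *Suppose $\psi:P\to T(c)$ has no extension $Q\to T(c)$. There is at most one unused branch $\eta$ such that $\psi$ extends to $Q\to T(c,\sigma_\eta+\tau)$ for some twist $\tau$.*

Suppose there are extensions into $T(c,d)$ and $T(c,d')$, where $d,d'$ use different branches. By Claim 1 they coincide in $T(c,d,d')$. Their image then lies in $T(c,d)\cap T(c,d')=T(c)$, a contradiction.

**The construction.** Put $\mu=2^\theta$. Then $\mu^\theta=\mu$, $\operatorname{cf}\mu>\theta$, and there are $\mu$ branches. Partition $\mu$ into sets $E_\alpha\subseteq[\alpha,\mu)$, for $\alpha<\mu$, each of size $\mu$.

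We build an admissible family $(c_\beta)_{\beta<\mu}$, writing $T_\gamma=T((c_\beta)_{\beta<\gamma})$. Once $T_\alpha$ is defined, consider all pairs $(i,f)$ with $i<8$ and $f:B\to T_\alpha$ non-scalar. List them as $(i_\beta,f_\beta)_{\beta\in E_\alpha}$, allowing repetitions. We maintain the condition
$$f_\beta c_\beta\text{ has no extension }Q\to T_\gamma\qquad(\beta<\gamma).\tag{3}$$

At stage $\gamma$, fewer than $\mu$ branches have been used or are excluded by Claim 3 for some $f_\beta c_\beta$ with $\beta<\gamma$. Take another branch, and choose its twist by applying Claim 2 to $f_\gamma$. This gives (3) for $\gamma+1$. At a limit $\gamma\le\mu$, an extension of $f_\beta c_\beta$ would induce a map $W\to T_\gamma/T_\beta$. By Lemma 3.1(2), the extension would then exist at an earlier stage. So (3) holds throughout.

Let $A_i=A((c_\beta)_{i_\beta=i})$. Property (1) is clear.

Let $h:A_i\to T_\mu$ be a homomorphism. Its restriction to $B$ has image in some $T_\alpha$. If this restriction were non-scalar, it would be $f_\beta$ for some $\beta$ with $i_\beta=i$, and $hj_\beta$ would contradict (3). So $h$ agrees on $B$ with some map $a\mapsto x\otimes\bar a$. By Claim 1 it agrees with that map on all of $A_i$. If the image lies in $X\otimes\bar A_j$ with $j\ne i$, then (2) gives $x\otimes W=0$, so $x=0$.

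This proves property (2) for $U=X$. It follows coordinatewise for direct sums of copies of $X$. It passes to subgroups $U$, because a basis element $e$ of $\bar B$ generates a pure subgroup of $\bar A_i$, so $x\otimes e\in U\otimes\bar A_i$ implies $x\in U$. Finally, $X$ embeds in $X\otimes\bar A_j$ for $j\ne i$, which gives property (3). ∎

## 4. From a seed to large groups

We prove (b)⇒(c) in Theorem A. We use the following known theorem; see Corner [2] and Göbel–May [11]. The latter shows that four submodules suffice.

> For every nonzero ring $R$ and infinite cardinal $\lambda\ge|R|$, the free $R$-module $F$ of rank $\lambda$ has five submodules such that the additive endomorphisms of $F$ preserving all five are exactly the multiplications by elements of $R$.

Let $(G,M,R)$ be a seed as in (b). Put $Z=Z(G)$, $\rho=2^\kappa$ and
$$X=\operatorname{Hom}_{\mathbb Z}(R,Z)\oplus R.$$
The group $M$ embeds in $\operatorname{Hom}(R,Z)$ by $m\mapsto(r\mapsto rm)$, and $R$ embeds in $M^M$. So $X$ is cotorsion-free, and $|X|\le\rho$.

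Apply Proposition 2.4, and then Theorem 3.2 with $\theta=\beth_\omega(|I|+\rho)$. Put $\lambda_0=2^\theta$. This satisfies the bounds stated in Theorem A.

Fix $\lambda\ge\lambda_0$ and take $F$ as above. For a surjective $R$-homomorphism $s:F\to M$, define submodules $U_0,\dots,U_7$ of $M\oplus F$. They are $M$, $F$, the graph of $s$, and the five distinguished submodules of $F$. Let
$$H_s=\Big(G\times F\times\bigoplus_{i<8}U_i\otimes A_i\Big)\Big/\big(v=v\otimes u\ \text{ for }v\in U_i,\ i<8\big).$$
This group has cardinality $\lambda$ and contains $G\times F$. Both $F$ and the images of the $U_i\otimes A_i$ are central, and
$$H_s/(G\times F)=\bigoplus_{i<8}U_i\otimes\bar A_i.$$

Let $\phi:H_s\to H_{s'}$ be an isomorphism, and write $U'_i$ for the submodules associated with $s'$. For $v\in U_i$, consider the map $a\mapsto\phi(v\otimes a)$ modulo $G\times F$. By Theorem 3.2(2), it equals $a\mapsto\phi_i(v)\otimes\bar a$ for a unique $\phi_i(v)\in U'_i$. The difference
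$$(v,a)\mapsto\phi(v\otimes a)-\phi_i(v)\otimes a$$
is biadditive, with values in $Z\oplus F$. It defines a homomorphism $A_i\to\operatorname{Hom}(U_i,Z\oplus F)$. The target embeds in a power of $X$, since $U_i$ is a quotient of a free $R$-module and $F\subseteq R^\lambda$. So the difference vanishes by Theorem 3.2(3). Taking $a=u$ shows that $\phi_i=\phi|_{U_i}$. Therefore
$$\phi(U_i)\subseteq U_i',\qquad\phi(v\otimes a)=\phi(v)\otimes a.\tag{4}$$

The same applies to $\phi^{-1}$. Thus $\phi(M)=M$, and $\phi|_F$ is multiplication by a unit $r\in R$. Since $\phi$ maps the graph of $s$ to the graph of $s'$,
$$\phi|_M\circ s=r\circ s'.\tag{5}$$
For a given $s$, at most $2^\rho\le\lambda$ maps $s'$ can satisfy such an equation. There are $2^\lambda$ surjections $s$, so there are $2^\lambda$ isomorphism types of groups $H_s$.

Now take $s'=s$. By (5), $\phi|_M=r$. Also $\phi$ induces a homomorphism $G/M\to H_s/G$. The groups $F$ and $U_i$ embed in powers of $M$, so they receive no nonzero homomorphism from $G/M$. By Lemma 3.1(1) and Theorem 3.2(1), neither do the groups $U_i\otimes\bar A_i$. Hence $\phi(G)\subseteq G$, and likewise for $\phi^{-1}$.

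Restriction therefore defines a homomorphism $\operatorname{Aut}H_s\to\operatorname{Aut}(G,M,R)$. It is injective by (4), because $\phi|_M$ determines $r$. It is surjective: an automorphism of $G$ acting on $M$ as $r\in R^\times$ extends by $r$ on $F$ and by $r\otimes1$ on each $U_i\otimes A_i$. This proves (c). ∎

## 5. From one large group to a seed

Since (c)⇒(a) is trivial, the next proposition completes the proof of Theorem A. It needs neither (i) nor (ii). The counting of central automorphisms, and the special role of $\mathbb Z/p$ and $\mathbb Z_p$, already appear in [1].

Suppose $|\operatorname{Aut}H|\le\kappa$, and write $Z=Z(H)$. Choose a subgroup $H_0$ of size at most $\kappa$ with $H=H_0Z$, and put $Z_0=H_0\cap Z$. Every homomorphism $\psi:H\to Z$ with $\psi^2=0$ gives an automorphism $x\mapsto x\psi(x)$. So there are at most $\kappa$ such $\psi$. Since $H/H_0C\cong Z/C$ for $Z_0\le C\le Z$, we get
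$$|\operatorname{Hom}(Z/C,C)|\le\kappa\qquad(Z_0\le C\le Z).\tag{6}$$

**Proposition 5.1.** *Let $L=\operatorname{Aut}H$ and $\kappa=|L|+\aleph_0$. If $|H|>2^\kappa$, then (b) holds. Moreover, for some prime $p$, the centre $Z$ has no element of order $p$.*

*Proof.* Let $\pi$ be the set of primes $p$ with $|Z/pZ|\le2^\kappa$, and let $\Lambda=\mathbb Z[1/p:p\in\pi]$. Let $D$ be the image of the evaluation map $\operatorname{Hom}(\Lambda,Z)\to Z$. Then $D$ is characteristic in $H$ and $\pi$-divisible. It contains the image of every additive map from a $\Lambda$-module to $Z$.

*Step 1. If $Z$ contains $\mathbb Z/p$ or $\mathbb Z_p$, then $p\in\pi$.*

Choose a pure subgroup $C\le Z$ of size at most $2^\kappa$ containing $Z_0$ and that subgroup. In the first case, (6) gives $|\operatorname{Hom}(Z/C,\mathbb Z/p)|\le\kappa$.

In the second case we may assume that $Z$ has no $p$-torsion. By purity neither has $Z/C$, so $\operatorname{Ext}(Z/C,\mathbb Z_p)=0$. Hence $\operatorname{Hom}(Z/C,\mathbb Z/p)$ is a quotient of $\operatorname{Hom}(Z/C,\mathbb Z_p)$, and the same bound holds. In both cases $|Z/(C+pZ)|\le\kappa$, so $p\in\pi$.

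*Step 2. $|Z/D|\le2^\kappa$.*

The group $Z/D$ embeds in $\operatorname{Ext}(\Lambda/\mathbb Z,Z)$. Choose $C\le Z$ of size at most $2^\kappa$ with $Z/C$ $\pi$-divisible. Then $\operatorname{Ext}(\Lambda/\mathbb Z,Z/C)=0$. Since $\Lambda/\mathbb Z$ is countable,
$$|Z/D|\le|\operatorname{Ext}(\Lambda/\mathbb Z,C)|\le(2^\kappa)^{\aleph_0}=2^\kappa.$$

*Step 3. $D$ is cotorsion-free.*

By Step 1, the torsion subgroup of $D$ is a $\pi$-group, and it is therefore divisible. Suppose it contains $E\cong\mathbb Z(p^\infty)$. Apply (6) with $C=Z_0+E$. Every homomorphism $(Z/C)[p]\to E$ extends to $Z/C$, so $|Z[p]|\le\kappa$.

Thus the torsion subgroup of $D$ has size at most $\kappa$, and $D$ has torsion-free rank greater than $2^\kappa$. If $E\le Z$ were nonzero, countable and divisible, there would now be more than $\kappa$ homomorphisms $Z/(Z_0+E)\to E$, contrary to (6). So $D$ is reduced and torsion-free.

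A copy of $\mathbb Z_p$ in $D$ would give $p\in\pi$. Then $D$ would contain the divisible group $\mathbb Z_p[1/p]$. This proves Step 3.

Since $D$ is nonzero, reduced and $\pi$-divisible, some prime lies outside $\pi$. Step 1 now gives the last assertion of the proposition.

*Step 4. There is a $\Lambda$-submodule $K\le D$, characteristic in $H$, with $|H/K|\le2^\kappa$ and $\operatorname{Hom}(H/K,K)=0$.*

Let $Z_1$ be generated by the images of all homomorphisms $\psi:H\to Z$ with $\psi^2=0$ and $|\psi(H)|\le2^\kappa$. Then $|Z_1|\le2^\kappa$. Extend the natural embedding of $D\cap Z_1$ to a homomorphism $\epsilon:D\to\mathbb Q\otimes(D\cap Z_1)$, and put
$$K=\bigcap_{l\in L}\ker(\epsilon\circ l|_D).$$
This is a characteristic $\Lambda$-submodule of index at most $(2^\kappa)^\kappa=2^\kappa$, and $K\cap Z_1=0$. Every homomorphism $H/K\to K$ defines one of the maps $\psi$ above, so its image lies in $K\cap Z_1=0$.

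*Step 5. The seed.*

Let $R\subseteq\operatorname{End}K$ be the ring generated by $\Lambda$ and the restrictions of the elements of $L$. Then $|R|\le\kappa$. By closing a suitable subset under the relevant operations, choose an $L$-invariant subgroup $G\le H$ of size at most $2^\kappa$ such that $H=GK$ and $M=G\cap K$ is a faithful $R$-submodule of $K$. Regard $R$ as a subring of $\operatorname{End}M$.

Since $G/M\cong H/K$, we have $\operatorname{Hom}(G/M,M)=0$. Since $Z(G)\le Z$, the group $\operatorname{Hom}(R,Z(G))$ embeds in $\operatorname{Hom}(R,D)$, so it is cotorsion-free. Thus $(G,M,R)$ is a seed.

The restriction map $L\to\operatorname{Aut}(G,M,R)$ is injective, because $M$ is faithful and $H=GK$. It is surjective, because an automorphism $\phi$ of $G$ acting on $M$ as $r\in R^\times$ extends to $H$ by $gk\mapsto\phi(g)r(k)$. ∎

## 6. The threshold is sharp

Theorems B and C require control over every group with a given automorphism group. The next lemma provides it.

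**Lemma 6.1.** *Let $L=\operatorname{Aut}H$, $Z=Z(H)$ and $N=\operatorname{Inn}H\cong H/Z$.*

1. *Let $B\trianglelefteq N$ be perfect with trivial Schur multiplier. Every automorphism of $N$ that preserves $B$ and is trivial on $N/B$ is conjugation by an element of $L$.*
2. *Let $S\le L$ be a finite nonabelian simple group of even order, with $[S,N]=1$ and $C_L(C_L(S))=S\times Z(L)$. Then $S\cong\mathrm{SL}_m(q)$ for some $m$ and some power $q$ of a prime $p$ such that $Z$ has an element of order $p$.*

*Proof.* (1) The preimage of $B$ in $H$ splits as $\tilde B\times Z$, where $\tilde B$ is its derived subgroup. Hence $H\cong N\times_{N/B}H/\tilde B$. The automorphism lifts to $H$ by acting trivially on the second factor. Finally, an automorphism of $H$ acts on $N$ by conjugation in $L$.

(2) The group $\mathcal R=\operatorname{Hom}(H,Z)$ is a ring under composition, possibly without identity. The automorphisms of $H$ that are trivial on $H/Z$ correspond to the units of $\mathbb Z\oplus\mathcal R$ lying in $1+\mathcal R$. Here $1+\psi$ acts by $x\mapsto x\psi(x)$. These units include $S$.

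Let $\mathfrak a\subseteq\mathcal R$ be the image of the augmentation ideal of $\mathbb ZS$. Let $\Gamma\le L$ be the group of units of $\mathbb Z\oplus\mathfrak a$ lying in $1+\mathfrak a$. Every automorphism of $H$ commuting with $S$ commutes with $\mathfrak a$. Therefore
$$S\le\Gamma\le S\times Z(L).$$
So $\Gamma'=S$, and all $|S|$-th powers in $\Gamma$ are central.

The algebra $\mathbb Q\otimes\mathfrak a$ is semisimple, and $S$ embeds in the unit group of each simple component. No component is a division ring, because $S$ has a noncentral involution. So if $\mathbb Q\otimes\mathfrak a\ne0$, there is $\psi\in\mathfrak a$ of infinite additive order with $\psi^2=0$. Then $(1+\psi)^{|S|}=1+|S|\psi$ commutes with $S$. This gives a nonzero central nilpotent element in a semisimple algebra, which is impossible.

Hence the finitely generated additive group $\mathfrak a$ is finite. The quotient $\mathfrak a/\operatorname{rad}\mathfrak a$ is a product of matrix rings $M_m(\mathbb F_q)$. The group $\Gamma$ maps onto the product of the groups $\mathrm{GL}_m(q)$, with nilpotent kernel. So $S$ survives in some factor, and taking derived subgroups gives $S\cong\mathrm{SL}_m(q)$. The characteristic $p$ of $\mathbb F_q$ divides $|\mathfrak a|$. Thus $\operatorname{Hom}(H,Z)$, and hence $Z$, has an element of order $p$. ∎

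**Proof of Theorem B.** For each prime $p$, let $E_p$ be an $\mathbb F_p$-vector space of dimension $p^3$. Put
$$\Pi=\prod_pE_p,\qquad\Sigma=\bigoplus_pE_p,\qquad\Omega=\Pi/\Sigma.$$
Then $\Omega$ is a rational vector space of dimension $\mathfrak c=2^{\aleph_0}$. Call $\phi\in\prod_p\operatorname{End}E_p$ *rational* if there is $t\in\mathbb Q$ such that $\phi_p$ is multiplication by $t$ for almost all $p$. If $\phi$ is not rational, then $(\phi-t)\Omega$ has cardinality $\mathfrak c$ for every $t\in\mathbb Q$.

Let $\phi$ be non-rational and let $U\le\Omega$ be a subspace of dimension less than $\mathfrak c$. Then there is $x$ with $x,\phi x$ linearly independent modulo $U$. Otherwise $\phi$ would act on a complement of $U$ as a single scalar $t$ modulo $U$, and $(\phi-t)\Omega\subseteq U+\phi U$ would be too small.

List the non-rational maps as $(\phi_\alpha)_{\alpha<\mathfrak c}$. Recursively choose $x_\alpha\in\Omega$ so that all the vectors $x_\alpha,\phi_\alpha x_\alpha$ together are linearly independent. Let $A\le\Pi$ be the preimage of the rational span of the $x_\alpha$. Then $|A|=\mathfrak c$.

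An endomorphism of $A$ preserves each $E_p$. It agrees with the resulting element of $\prod\operatorname{End}E_p$, since $A/\Sigma$ is divisible and $\Pi$ is reduced. So $\operatorname{End}A$ consists exactly of the rational maps.

Since $\gcd(p^3,p-1)=1$, we have $\mathrm{GL}(E_p)=\mathbb F_p^\times\times S_p$, where $S_p=\mathrm{SL}_{p^3}(p)$ is simple with trivial Schur multiplier. Hence
$$L:=\operatorname{Aut}A=C\times\bigoplus_pS_p$$
with $C$ countable and abelian.

Now let $H$ be any group with $\operatorname{Aut}H=L$, and put $N=\operatorname{Inn}H$. If $S_p\le N$, then $S_p$ is a direct factor of $N$. By Lemma 6.1(1), the inverse-transpose automorphism of $S_p$ would be induced by $L$. But it is outer, and $L$ induces only inner automorphisms on $S_p$. So $S_p\cap N=1$, and $[S_p,N]=1$.

The group $S_p$ is not isomorphic to a special linear group in another characteristic. Lemma 6.1(2) therefore shows that $Z(H)$ has an element of order $p$, for every prime $p$. By Proposition 5.1, $|H|\le2^{\aleph_0}$. ∎

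## 7. Proof of Theorem C

Let $\delta$ be strongly compact. Let $Y$ be the direct sum of one copy of each abelian group of size less than $\delta$ with no nonzero homomorphism to $\mathbb Z$. Then $\operatorname{Hom}(Y,\mathbb Z)=0$. Following an idea of Dugas [5], we first show that for every abelian group $U\ne0$,
$$\operatorname{Hom}(Y,U)=0\ \Longrightarrow\ \operatorname{Hom}(U,\mathbb Z)\ne0.\tag{7}$$

Suppose $\operatorname{Hom}(U,\mathbb Z)=0$. Each $w\in U$ lies in a subgroup $U_w$ of size less than $\delta$ all of whose homomorphisms to $\mathbb Z$ kill $w$. Otherwise, a limit along a countably complete fine ultrafilter on $[U]^{<\delta}$ would give a homomorphism $U\to\mathbb Z$ not killing $w$. Since $\delta$ is regular and uncountable, some nonzero subgroup of size less than $\delta$ contains $U_w$ for each of its elements $w$. This subgroup is isomorphic to a summand of $Y$, which proves (7).

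**The group $L$.** Every group is the outer automorphism group of a simple group [4]. Choose a simple group $T$ with $\operatorname{Out}T\cong Y$. Let $S$ be the Mathieu group $M_{11}$. It has trivial outer automorphism group and trivial Schur multiplier, and it is not a special linear group.

Let $B=S^{(Y)}$ be the restricted direct power, on which $Y$ acts by translations. Form the fibre product
$$G_0=(B\rtimes Y)\times_Y\operatorname{Aut}T.$$
This group is centreless and has abelianization $Y$. Thus $(G_0\times\mathbb Z,\mathbb Z,\mathbb Z)$ is a seed, with automorphism group
$$L=\operatorname{Aut}G_0\times C_2.$$
So $L$ satisfies (b).

We compute $\operatorname{Aut}G_0$. The minimal normal subgroups of $G_0$ are $B$ and $T$. They are not isomorphic, and their product has trivial centralizer. Hence $\operatorname{Aut}G_0$ is the normalizer of $G_0$ in $\operatorname{Aut}B\times\operatorname{Aut}T$, where $\operatorname{Aut}B=S^Y\rtimes\operatorname{Sym}(Y)$.

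Since $Y$ is abelian, a pair $(\beta,\alpha)$ normalizes $G_0$ exactly when $\beta$ commutes modulo $B$ with every translation. Such a $\beta$ is the product of a translation and a function $h:Y\to S$ that differs from each of its translates in only finitely many places.

Fix a subgroup $\mathbb Z^2\le Y$. The function $h$ is constant on all but finitely many of its cosets. On every coset it is constant outside a finite set, because the square grid has one end. Translation shows that this constant is the same for all cosets. So $h$ is constant outside a finite subset of $Y$. Writing $B^+$ for the group of such functions, we obtain
$$L=(B^+\rtimes Y)\times\operatorname{Aut}T\times C_2.$$

**Every $H$ with $\operatorname{Aut}H=L$ has $N=\operatorname{Inn}H$ mapping onto $Y$.** The subgroup $B$ is minimal normal in $L$. A single coordinate copy of $S$ has double centralizer $S\times C_2=S\times Z(L)$. If $B\cap N=1$, Lemma 6.1(2) would make $M_{11}$ a special linear group. Hence $B\le N$.

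Let $Y_1$ be the image of $N$ in the translation group $Y$, and suppose $Y_1\ne Y$. There is a permutation of $Y$ that commutes with translations by $Y_1$ but is not a translation. If $Y_1=0$, take a transposition. Otherwise, translate the subset $Y_1$ by one of its nonzero elements and fix all other points.

Conjugation by this permutation changes each element of $N$ by an element of $B$. It therefore defines an automorphism of $N$ that is trivial on $N/B$. By Lemma 6.1(1), this automorphism is induced by $L$. But $L$ permutes the factors of $B$ only by translations. So $Y_1=Y$.

**Condition (a) fails.** Suppose $|H|>2^\kappa$, and use the notation $Z,Z_0$ of Section 5. Since $H/Z$ maps onto $Y$, there are at most $\kappa$ homomorphisms $Y\to Z$. Choose $Z_1\le Z$ of size $2^\kappa$ such that:

- $Z_1$ contains $Z_0$ and the images of all homomorphisms $Y\to Z$;
- every system of at most $\kappa$ linear equations over $\mathbb Z$ with constants in $Z_1$ that is solvable in $Z$ is solvable in $Z_1$.

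This is possible because $(2^\kappa)^\kappa=2^\kappa$.

Every homomorphism $Y\to Z/Z_1$ lifts to $Z$. Indeed, choose representatives $z_y$ of its values and solve
$$x_y+x_{y'}-x_{y+y'}=z_y+z_{y'}-z_{y+y'}\qquad(y,y'\in Y)$$
in $Z_1$. Then $y\mapsto z_y-x_y$ is a lift.

It follows that $\operatorname{Hom}(Y,Z/Z_1)=0$. By (7) there is a subgroup $C\ge Z_1$ with $Z/C\cong\mathbb Z$. Then (6) gives $|C|\le\kappa$, a contradiction.

**The forcing extension.** Given $\lambda>2^\kappa$, put $\nu=\lambda^+$. Add a non-reflecting stationary subset of $\{\alpha<\nu:\operatorname{cf}\alpha=\omega\}$ by initial segments. This standard forcing adds no $\lambda$-sequences of ordinals (see Cummings's chapter in [8]).

Up to isomorphism, it therefore adds no groups of size at most $\lambda$, and it adds no maps between such groups. So $L$ still satisfies (b), and there is still no $H$ with $\operatorname{Aut}H\cong L$ and $2^\kappa<|H|\le\lambda$. Hypothesis (ii) now holds, so Theorem A gives (c). ∎
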